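# Few models in three successive cardinals need not give a larger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming $2^\lambda<2^{\lambda^+}<2^{\lambda^{++}}$, Shelah proved that an abstract elementary class categorical in $\lambda$ and $\lambda^+$, with at least one but few models in $\lambda^{++}$, has a model in $\lambda^{+3}$. We show that this is not provable in ZFC. For every $\mu>\aleph_1$, some ccc extension has a class with one model in each cardinal in $[\aleph_1,\mu)$, exactly two in $\mu$, and none above $\mu$. The statement also fails for tame classes with amalgamation. For classes with intersections the number two is optimal: we prove in ZFC that categoricity in two successive cardinals gives a model in the next one.

## Annotated Content

**§0 Introduction**
[We state the results, compare them with earlier work, and fix terminology.]

**§1 Graphs without large cliques**
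[We adjoin an automorphism carrying one clique to another. If maximal cliques of size $\mu$ stay maximal, then by Fodor's lemma no iteration of this step creates a clique of size $\mu^+$.]

**§2 The forcing**
[With finite conditions we build a homogeneous graph, and code its vertices and the adjoined automorphisms by reals.]

**§3 No further automorphisms**
[We show that $\aleph_1$ generic constraints single out exactly the intended group inside an inverse limit of free groups.]

**§4 The two classes**
[We define the classes and count their models, proving 0.2 and 0.3.]

**§5 Classes with intersections**
[We prove 0.4. This section does not use §1–§4.]

## §0 Introduction

Write $I(\lambda,\mathfrak K)$ for the number of models of cardinality $\lambda$, up to isomorphism, in an abstract elementary class (a.e.c.) $\mathfrak K$. This paper concerns the following problem.

**Problem 0.1.** Does ZFC prove the following statement?

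$(*)_\lambda$ If $\mathfrak K$ is an a.e.c. with $LS(\mathfrak K)\le\lambda$, categorical in $\lambda$ and $\lambda^+$, and $1\le I(\lambda^{++},\mathfrak K)\le\lambda^{++}$, then $\mathfrak K$ has a model of cardinality $\lambda^{+3}$.

Why this statement? It is a weak form of the main theorem of Shelah [Sh:576], from which the theory of good frames [Sh:600], [Sh:h] grew. That theorem assumes $2^\lambda<2^{\lambda^+}<2^{\lambda^{++}}$, and allows many more models in $\lambda^{++}$; see [Sh:576, 0.2–0.4] and [Sh:h, VI]. In particular $(*)_\lambda$ holds in $L$. Problem 2 in the introduction of [Sh:576] asks for ZFC versions of existence theorems of this kind. Vasey [Va] takes up the same program.

What was known without the cardinal arithmetic? Under Martin's axiom, an example of Shelah [Sh:h, I.6] is categorical in every infinite cardinal below $2^{\aleph_0}$, fails amalgamation there, and has no model above $2^{\aleph_0}$. So the first step of Shelah's proof, which derives amalgamation, needs some hypothesis. But to refute $(*)_\lambda$ one must also keep the number of models small in the last cardinal in which models exist. We show that this number can be two.

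**Theorem 0.2.** *Let $\mu>\aleph_1$ be a cardinal. After a suitable ccc forcing of cardinality $2^\mu$, there is an a.e.c. $\mathfrak K$ with $LS(\mathfrak K)=\aleph_1$ such that*

$$I(\lambda,\mathfrak K)=\begin{cases}1&\text{if }\aleph_1\le\lambda<\mu,\\ 2&\text{if }\lambda=\mu,\\ 0&\text{if }\lambda>\mu.\end{cases}$$

Assuming amalgamation outright does not restore the theorem.

**Theorem 0.3.** *Let $\mu=\aleph_\alpha$. In the same extension there is an a.e.c. $\mathfrak K$ with $LS(\mathfrak K)=\aleph_1$, amalgamation and joint embedding, such that:*

- (a) *$\mathfrak K$ is categorical, but not stable, in every $\lambda\in[\aleph_1,\mu)$;*
- (b) *$I(\mu,\mathfrak K)=|\alpha|+\aleph_0$;*
- (c) *$\mathfrak K$ has no model of cardinality greater than $\mu$.*

Both classes are $\aleph_1$-tame and $PC_{\aleph_1}$. Each becomes a class with intersections when we add countably many isomorphism types of cardinality $\aleph_1$ (see 4.5 and 4.7). For classes with intersections, "two" cannot be improved to "one":

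**Theorem 0.4 (ZFC).** *If $\mathfrak K$ is an a.e.c. with intersections, $LS(\mathfrak K)\le\lambda$, and $\mathfrak K$ is categorical in $\lambda$ and $\lambda^+$, then $\mathfrak K$ has a model of cardinality $\lambda^{++}$.*

**Conclusion 0.5.** *For every uncountable $\lambda$, the statement $(*)_\lambda$ fails in a ccc extension. In particular $(*)_{\aleph_1}$ is independent of ZFC, if ZFC is consistent.*

For this take $\mu=\lambda^{++}$. Taking $\mu=\lambda^{+n}$ shows that the higher existence theorems of [Sh:600], [Sh:h] need a set-theoretic hypothesis as well. These obtain a model in $\lambda^{+n+1}$ from categoricity in $\lambda,\lambda^+$ and few models up to $\lambda^{+n}$.

Three cases are not decided here.

- ($\alpha$) We do not decide whether ZFC proves the case $I(\lambda^{++},\mathfrak K)=1$ of $(*)_\lambda$ for classes without intersections.
- ($\beta$) The counterexamples do not cover $\lambda=\aleph_0$, and they are not presented as the models of an infinitary sentence.
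- ($\gamma$) In our extension $2^{\aleph_0}=2^\mu$. So we do not show that each of Shelah's two inequalities is needed separately.

The closest positive results are the following. Shelah [Sh:88] proved the conclusion of 0.4 for $\lambda=\aleph_0$ and $PC_{\aleph_0}$ classes, using the undefinability of well-order. For general classes this is Grossberg's existence question; see [MaYa], [MVY] for positive answers under stability assumptions. Mazari-Armida and Vasey [MaVa] treat universal classes near $\aleph_1$ when $2^{\aleph_0}<2^{\aleph_1}$. Theorem 0.4 covers all universal classes and all $\lambda\ge LS(\mathfrak K)$. Vasey [Va, §3] proved in ZFC that if $\mu>LS(\mathfrak K)$ is a limit cardinal, then categoricity throughout $[LS(\mathfrak K),\mu]$ gives a model in $\mu^+$. So for limit $\mu$, Theorem 0.2 is optimal among all a.e.c.

The models in 0.2 correspond to the cliques of a graph with no clique of size $\mu^+$. A group $H$ acts on the graph, with one orbit on the cliques of each size below $\mu$. It has two orbits on the cliques of size $\mu$, the maximal ones and the others. We force $H$ to be the automorphism group of a structure of size $\aleph_1$, over which each vertex is coded by a real. Every model contains a copy of this structure, and this makes the class closed under unions of chains.

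Several ingredients are borrowed.

- Closing the codes under finite changes follows Shelah's example [Sh:h, I.6].
- Forcing a large group to be the automorphism group of a small structure goes back to Just, Shelah and Thomas [JST].
- The representation of inverse limits of free groups is as in Lücke and Shelah [LuSh, §2].
- Cutting out a set of reals by $\aleph_1$ generic conditions is in the spirit of Harrington's coding [Ha].
- The first two stages of the proof of 0.4 are Shelah's argument on maximal triples from [Sh:88]; compare [Sh:576, §6].

$$*\qquad*\qquad*$$

**0.6 Conventions.** We use the axioms for a.e.c. and the (Galois) types of [Sh:576, §0]. We write $K_\lambda$ for the models of cardinality $\lambda$, and $M<_{\mathfrak K}N$ for proper extension.

1) $\mathfrak K$ *has intersections* [BaSh] if the intersection of any nonempty family of $\le_{\mathfrak K}$-submodels of a model $N$ is a $\le_{\mathfrak K}$-submodel of $N$.

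2) $\mathfrak K$ is *$\aleph_1$-tame* if distinct types over a model have distinct restrictions to some submodel of cardinality $\aleph_1$.

3) $\mathfrak K$ is $PC_{\aleph_1}$ if its models are the reducts of the models of a first order theory of size $\le\aleph_1$ omitting $\le\aleph_1$ types, and the same holds for its pairs $M\le_{\mathfrak K}N$.

4) "Almost all" means all but finitely many, and $u=^*v$ means $u(k)=v(k)$ for almost all $k$.

## §1 Graphs without large cliques

**1.1 Hypothesis.** $\mu$ is an infinite cardinal. Graphs are undirected and have no loops.

**1.2 Definition.** 1) A clique is *full* in $\Gamma$ if it is a maximal clique of $\Gamma$ and has cardinality $\mu$.

2) $\Gamma$ is *narrow* if all its cliques have cardinality at most $\mu$.

3) A map is *admissible* for $\Gamma$ if it is a bijection between two cliques of size $\le\mu$, of which both or neither are full.

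4) $\Gamma\preceq\Gamma'$ means:

- (a) $\Gamma$ is an induced subgraph of $\Gamma'$;
- (b) for each $z\in\Gamma'\setminus\Gamma$, the neighbours of $z$ in $\Gamma$ form a clique;
- (c) every full clique of $\Gamma$ is full in $\Gamma'$.

**1.3 Claim.** *Let a group $H$ act on a graph $\Gamma$ by automorphisms, and let $b:X\to X'$ be admissible. Let $H'=H*\langle t\rangle$, with $\langle t\rangle$ infinite cyclic. Then $H'$ acts by automorphisms on a graph $\Gamma'$ such that:*

- (a) *$\Gamma\preceq\Gamma'$, the action extends that of $H$ on $\Gamma$, and $tx=b(x)$ for $x\in X$;*
- (b) *$H$ acts freely on $\Gamma'\setminus\Gamma$;*
- (c) *if $\Gamma$ is narrow, so is $\Gamma'$;*
- (d) *if $|\Gamma|=\theta>\mu$ and $|H|\le\theta$, then $|\Gamma'\setminus\Gamma|=\theta$.*

*Proof.* Let $T$ have the cosets $gH$ ($g\in H'$) as nodes, with an edge $e_g$ from $gH$ to $gtH$ for each $g\in H'$. By the normal form theorem for free products, $T$ is a tree (the Bass–Serre tree; see [Se]). The group $H'$ acts on $T$, and acts freely on its edges.

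For a node $v$, let $\Gamma_v$ consist of the symbols $g\cdot x$ with $g\in v$ and $x\in\Gamma$, where $gh\cdot x=g\cdot hx$ for $h\in H$. Make $g\cdot x$ and $g\cdot y$ adjacent when $x$ and $y$ are. So $\Gamma_v$ is a copy of $\Gamma$.

Along $e_g$, identify $gt\cdot x$ with $g\cdot b(x)$ for $x\in X$. Let $\Gamma'$ be the quotient, and let $X_e\subseteq\Gamma'$ be the set of points identified along the edge $e$. Two points of $\Gamma'$ are adjacent if they are adjacent in some copy. The group $H'$ acts by left multiplication.

A sequence of identifications follows a walk in $T$, and crossing an edge back and forth has no effect. Since $T$ is a tree, each $\Gamma_v$ therefore injects into $\Gamma'$, and:

$(*)_1$ If $z\in\Gamma_u\cap\Gamma_v$, then $z\in X_e$ for every edge $e$ on the path from $u$ to $v$.

Each $X_e$ is a clique in the copies at both ends of $e$, and is full in one iff it is full in the other. So by $(*)_1$, every $\Gamma_v$ is an induced subgraph of $\Gamma'$. Let $v_0$ be the node $H$, and identify $x\in\Gamma$ with $1\cdot x\in\Gamma_{v_0}$. Then $tx=b(x)$ for $x\in X$.

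By $(*)_1$, the nodes whose copies contain a given point $z$ form a subtree. Let $u(z)$ be its node nearest to $v_0$, and let $d(z)$ be the distance from $u(z)$ to $v_0$.

$(*)_2$ If $z,z'$ are adjacent and $d(z')\le d(z)$, then $z'\in\Gamma_{u(z)}$.

[Why? Take $w$ with $z,z'\in\Gamma_w$. Both $u(z)$ and $u(z')$ lie on the path from $w$ to $v_0$, and $u(z)$ lies between $w$ and $u(z')$.]

Let $z\notin\Gamma$, and let $v_0,\dots,v_m=u(z)$ be the path, with edges $e^0,\dots,e^{m-1}$. Here $m>0$. By $(*)_2$ and $(*)_1$, the neighbours of $z$ in $\Gamma$ lie in every $X_{e^j}$. This gives 1.2(4)(b).

Suppose that these neighbours include a full clique $Z$ of $\Gamma$. If $j<m$ and $Z$ is full in $\Gamma_{v_j}$, then $Z=X_{e^j}$, so $Z$ is full in $\Gamma_{v_{j+1}}$. Thus $Z$ is full in $\Gamma_{u(z)}$. This copy contains $z$, a contradiction. So (a) holds.

For (b), if $h\in H$ fixes $z\notin\Gamma$, then it fixes the distinct nodes $v_0$ and $u(z)$. It therefore fixes an edge, and $h=1$.

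For (c), by $(*)_2$ the members of a clique with a given value of $d$ lie in a single copy. So every clique is a countable union of sets of size $\le\mu$.

For (d), we have $|\Gamma'|\le\theta$, and $\Gamma_{tH}\setminus X_{e_1}$ has size $\theta$ and is disjoint from $\Gamma$. $\square_{1.3}$

**1.4 Claim.** *Let $\langle\Gamma_\alpha:\alpha\le\delta\rangle$ be an increasing continuous chain of graphs, with $\Gamma_\alpha\preceq\Gamma_{\alpha+1}$ for $\alpha<\delta$.*

1) *$\Gamma_\alpha\preceq\Gamma_\beta$ whenever $\alpha\le\beta\le\delta$.*

2) *If $\delta$ is a limit ordinal and $\Gamma_\alpha$ is narrow for all $\alpha<\delta$, then $\Gamma_\delta$ is narrow.*

*Proof.* 1) Use induction on $\beta$. The relation $\preceq$ is transitive, and a failure of clause (b) or (c) is witnessed by a single vertex.

2) Suppose that $Z$ is a maximal clique of $\Gamma_\delta$ with $|Z|>\mu$. Since $|Z\cap\Gamma_\alpha|\le\mu$ for all $\alpha<\delta$, we have $\operatorname{cf}(\delta)=\mu^+$. Choose an increasing continuous sequence $\langle\alpha_i:i<\mu^+\rangle$, cofinal in $\delta$, with $|Z\cap\Gamma_{\alpha_0}|=\mu$.

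The clique $Z_i=Z\cap\Gamma_{\alpha_i}$ has size $\mu$ and is not maximal in $\Gamma_\delta$. By part (1) it is not maximal in $\Gamma_{\alpha_i}$. Choose $c_i\in\Gamma_{\alpha_i}$ adjacent to all of $Z_i$. By Fodor's lemma there are $j<\mu^+$ and a stationary set $S\subseteq\mu^+$ with $c_i\in\Gamma_{\alpha_j}$ for all $i\in S$.

Pick $z\in Z\setminus\Gamma_{\alpha_j}$. For all large $i\in S$, the vertex $c_i$ is a neighbour of $z$ in $\Gamma_{\alpha_j}$. These neighbours form a clique, so there are at most $\mu$ of them. Hence a single vertex $c$ equals $c_i$ for unboundedly many $i$. Then $c$ is adjacent to all of $Z$, contradicting maximality. $\square_{1.4}$

## §2 The forcing

We want to apply 1.3 to every admissible map, and to code the resulting action by reals. The coding adds new cliques, so the two tasks must be carried out together.

**2.1 Context.** In the ground model $V$, fix $\mu>\aleph_1$ and let $\theta=2^\mu$. Thus $\theta^\mu=\theta$ and $\operatorname{cf}(\theta)>\mu$. Fix also:

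- (a) a set $C$ of size $\mu$;
- (b) an increasing continuous sequence $\langle U_\alpha:\alpha\le\theta\rangle$ of sets disjoint from $C$, with $|U_0|=|U_{\alpha+1}\setminus U_\alpha|=\theta$;
- (c) a graph $\Gamma_0$ on $U_0$, consisting of one clique of size $\mu$ together with isolated vertices.

Put $\Omega_\alpha=C\cup U_\alpha$. Let $H_\alpha$ be the free group on $\{t_\beta:\beta<\alpha\}$. The graph will serve for 0.2 and the set $C$ for 0.3.

**2.2 Fact.** *There are a countably infinite set $Y$ and permutations $\rho_\sigma$ ($\sigma<\omega$) of $Y$ such that:*

- (a) *every finite partial injection of $Y$ is contained in $\rho_\sigma$ for infinitely many $\sigma$;*
- (b) *two distinct reduced words in the $\rho_\sigma$ agree at only finitely many points.*

*Proof.* Let $Y$ be the free group on $\{y_\sigma:\sigma<\omega\}$. List the finite partial injections of $Y$ so that each appears infinitely often. Obtain $\rho_\sigma$ by composing left multiplication by $y_\sigma$ with a finitely supported permutation, chosen so that the result contains the $\sigma$-th injection. Outside a finite set, a word in the $\rho_\sigma$ acts as left multiplication by the corresponding word in the $y_\sigma$. This gives (b). $\square_{2.2}$

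**2.3 Definition.** 1) An *approximation* $p$ consists of:

- (a) a height $n^p<\omega$ and finite sets $J^p\subseteq\omega_1$, $A^p\subseteq\theta$, $D^p\subseteq\Omega_\theta$;
- (b) a set $W^p\subseteq A^p\times D^p\times D^p$, whose members are called *promises*;
- (c) sequences $\eta^p_\beta\in\omega^{n^p}$ for $\beta\in A^p$, and $\tau^p_x\in Y^{n^p}$ for $x\in D^p$;
- (d) sequences $s^p_i=\langle s^p_i(k):k<n^p\rangle$ with $s_i^p(k)\in\omega^{k+1}$, for $i\in J^p$.

We write $W^p_\beta=\{(x,y):(\beta,x,y)\in W^p\}$.

2) $q$ *extends* $p$ if $n^q\ge n^p$, the four finite sets of $q$ include those of $p$, the sequences of $q$ extend those of $p$, and for $n^p\le k<n^q$:

- (i) the numbers $\eta^q_\beta(k)$, for $\beta\in A^p$, are distinct;
- (ii) the points $\tau^q_x(k)$, for $x\in D^p$, are distinct;
- (iii) $\rho_{\eta^q_\beta(k)}(\tau^q_x(k))=\tau^q_y(k)$ for $(\beta,x,y)\in W^p$;
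- (iv) $\eta^q_\beta\restriction(k+1)\ne s^q_i(k)$ for $\beta\in A^p$ and $i\in J^p$.

3) $p\restriction\alpha$ is obtained by deleting the members of $A^p\setminus\alpha$ and $D^p\setminus\Omega_\alpha$, their sequences, and all promises mentioning them. The height, $J^p$ and the $s^p_i$ are kept.

4) The *stage* of a promise $(\beta,x,y)$ is the least $\gamma\ge\beta$ with $x,y\in\Omega_{\gamma+1}$.

Extension is a partial order, and is preserved by restriction. The promises of $p\restriction\alpha$ are exactly those of $p$ of stage $<\alpha$. The promise $(\beta,x,y)$ is intended to say that $t_\beta x=y$.

Call a set a *candidate* if it consists of at most $\mu$ pairs $(\check a,p)$, where $a\in\Omega_\theta\times\Omega_\theta$ and $p$ is an approximation. There are $\theta$ candidates. List all pairs of candidates as $\langle(\dot b_\alpha,\dot c_\alpha):\alpha<\theta\rangle$, with each pair appearing $\theta$ times.

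**2.4 Definition.** By recursion on $\alpha\le\theta$ we define a forcing $\mathbb P_\alpha$, together with $\mathbb P_\alpha$-names for a graph $\Gamma_\alpha$ on $U_\alpha$ and an action of $H_\alpha$ on $\Omega_\alpha$. The action preserves $C$, and is by automorphisms on $\Gamma_\alpha$. The graph and action with index $\alpha+1$ will already have $\mathbb P_\alpha$-names.

- (a) $\mathbb P_\alpha$ is the set of approximations $p=p\restriction\alpha$ such that for every promise $(\beta,x,y)\in W^p$, of stage $\gamma$ say,
$$p\restriction\gamma\in\mathbb P_\gamma\quad\text{and}\quad p\restriction\gamma\Vdash_{\mathbb P_\gamma}t_\beta x=y.$$
It is ordered by extension.
- (b) We start with $\Gamma_0$, and take unions of the graphs and actions at limits.
- (c) To pass to $\alpha+1$, work in $V^{\mathbb P_\alpha}$. Let $b_\alpha$ be the value of $\dot b_\alpha$, if this is a $\mathbb P_\alpha$-name whose value is admissible for $\Gamma_\alpha$. Otherwise let $b_\alpha=\emptyset$. Apply the construction of 1.3 to $\Gamma_\alpha,H_\alpha,b_\alpha$, with $t=t_\alpha$. By 1.3(d) we may take the resulting graph $\Gamma_{\alpha+1}$ to have vertex set $U_{\alpha+1}$.
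- (d) On $C$, let $t_\alpha$ act as the value of $\dot c_\alpha$, if this is a $\mathbb P_\alpha$-name whose value is a permutation of $C$. Otherwise let it act as the identity.

The next claim is proved by induction on $\alpha$, together with this recursion. It justifies treating $\mathbb P_\gamma$-names as $\mathbb P_\alpha$-names.

**2.5 Claim.** 1) *Let $q=q\restriction\alpha$ be an approximation. Suppose that for each promise of $q$, of stage $\gamma$ say, $q\restriction\gamma$ extends a member of $\mathbb P_\gamma$ forcing that promise. Then $q\in\mathbb P_\alpha$.*

2) *If $p\in\mathbb P_\alpha$, then each $W^p_\beta$ is a partial injection.*

3) *If $p\in\mathbb P_\alpha$, $\gamma<\alpha$, and $r\in\mathbb P_\gamma$ extends $p\restriction\gamma$, then some $q\in\mathbb P_\alpha$ extends $p$ and has $q\restriction\gamma=r$. Hence $\mathbb P_\gamma$ is a complete suborder of $\mathbb P_\alpha$.*

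4) *$\mathbb P_\alpha$ is ccc.*

*Proof.* Note first that by definition, $p\in\mathbb P_\alpha$ implies $p\restriction\gamma\in\mathbb P_\gamma$ for $\gamma\le\alpha$.

1) By induction on $\gamma\le\alpha$ we get $q\restriction\gamma\in\mathbb P_\gamma$, since the promises of $q\restriction\gamma$ have stage $<\gamma$.

2) We may assume $W^p\ne\emptyset$. Let $\delta<\alpha$ bound the stages of the promises of $p$. By the induction hypothesis, $p\restriction\delta$ forces all of them. So it forces that $W^p_\beta$ is part of the permutation $t_\beta$.

3) Take $\delta\in[\gamma,\alpha)$ bounding the stages of the promises of $p$. By 1.3(b), $\mathbb P_\delta$ forces that $H_\gamma$ preserves $\Omega_\gamma$ and acts freely on $\Omega_{\delta+1}\setminus\Omega_\gamma$. In particular, no $W^p_\beta$ with $\beta<\gamma$ joins a point of $\Omega_\gamma$ to a point outside it.

Divide $D^p\setminus\Omega_\gamma$ into connected components under the relations $W^p_\beta$ with $\beta<\gamma$. Then:

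$(*)$ Each component has an injection $x\mapsto w_x$ into the group generated by $\{t_\beta:\beta\in A^p\cap\gamma\}$, such that $w_y=t_\beta w_x$ whenever $x,y$ lie in the component, $(x,y)\in W^p_\beta$ and $\beta<\gamma$.

[Why? Work in an extension where the promises hold. Fix $z$ in the component, and let $w_x$ be the unique element of $H_\gamma$ taking $z$ to $x$. This gives a finite object, so it lies in $V$.]

Let $q$ have height $n^r$, and let its finite sets be the unions of those of $p$ and $r$. For each $k\in[n^p,n^r)$ we must supply $\tau^q_x(k)$ for $x\in D^p\setminus\Omega_\gamma$, and $\eta^q_\beta(k)$ for $\beta\in A^p\setminus\gamma$.

Treat the components one at a time. Substitute $\rho_{\eta^r_\beta(k)}$ for $t_\beta$ in $w_x$, obtaining a permutation $\bar w_x$ of $Y$. Since $r$ extends $p\restriction\gamma$, clause (i) shows that these are distinct reduced words in the $\rho_\sigma$. By 2.2(b), for almost all $y\in Y$ the points $\bar w_x(y)$ are distinct and avoid the finitely many values already assigned at level $k$. Choose such a $y$, and put $\tau^q_x(k)=\bar w_x(y)$. This secures (ii), and also (iii) for $\beta<\gamma$.

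For $\beta\in A^p\setminus\gamma$, the set
$$\{(\tau^q_x(k),\tau^q_y(k)):(x,y)\in W^p_\beta\}$$
is now a finite partial injection. By 2.2(a), infinitely many values of $\eta^q_\beta(k)$ satisfy (iii). Choose these values distinct from one another, from all $\eta^r_{\beta'}(k)$, and from the last entries of all $s^r_i(k)$. This secures (i) and (iv).

So $q$ extends $p$ and $q\restriction\gamma=r$. By part (1), $q\in\mathbb P_\alpha$. Finally, if two members of $\mathbb P_\gamma$ have a common extension in $\mathbb P_\alpha$, its restriction is a common extension in $\mathbb P_\gamma$. So $\mathbb P_\gamma$ is a complete suborder.

4) By the $\Delta$-system lemma, any $\aleph_1$ conditions include two of the same height whose sequences agree at all common indices. Their union extends both, since there are no new levels to check. It is a condition by part (1). $\square_{2.5}$

Let $\mathbb P=\mathbb P_\theta$. It is ccc and has cardinality $\theta$. In $V^{\mathbb P}$ write $\Omega,\Gamma,H$ for $\Omega_\theta,\Gamma_\theta,H_\theta$. Let $\eta_\beta,\tau_x,s_i$ be the unions of the corresponding sequences over the generic filter.

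**2.6 Claim.** *In $V^{\mathbb P}$ all these sequences have length $\omega$. For $\beta\ne\beta'$ in $\theta$, $x\ne x'$ in $\Omega$, and $i<\omega_1$, the following hold for almost all $k$:*
$$\eta_\beta(k)\ne\eta_{\beta'}(k),\qquad \tau_x(k)\ne\tau_{x'}(k),$$
$$\rho_{\eta_\beta(k)}(\tau_x(k))=\tau_{t_\beta x}(k),\qquad \eta_\beta\restriction(k+1)\ne s_i(k).$$

*Proof.* We check three density statements. First, any index can be added to $J^p$, $A^p$ or $D^p$, with an arbitrary sequence of length $n^p$.

Second, the height can be increased by one. At the new level $k$, choose distinct values $\tau_x(k)$. Then choose distinct $\eta_\beta(k)$ satisfying (iii), using 2.5(2) and 2.2(a). Finally choose the $s_i(k)$ to satisfy (iv).

Third, given $p$, $\beta\in A^p$ and $x\in D^p$, some extension of $p$ has a promise $(\beta,x,y)$. Let $\gamma\ge\beta$ be least with $x\in\Omega_{\gamma+1}$. Extend $p\restriction\gamma$ to some $r\in\mathbb P_\gamma$ deciding the value $y\in\Omega_{\gamma+1}$ of $t_\beta x$. Take $q$ as in 2.5(3). Add to it the point $y$ and the promise $(\beta,x,y)$, whose stage is $\gamma$.

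In each case the result is a condition by 2.5(1). The claim now follows from (i)–(iv). $\square_{2.6}$

**2.7 Claim.** *In $V^{\mathbb P}$:*

1) *$\Gamma$ is narrow and has a full clique.*

2) *Every admissible map for $\Gamma$, and every permutation of $C$, is the restriction of some $t_\alpha$.*

*Proof.* 1) Cardinals are preserved, so $b_\alpha$ remains admissible for $\Gamma_\alpha$. The construction in 1.3 is absolute. We may therefore apply 1.3 and 1.4 inside $V^{\mathbb P}$. By induction every $\Gamma_\alpha$ is narrow, and $\Gamma_\alpha\preceq\Gamma$. In particular, the full clique of $\Gamma_0$ stays full.

2) Such a map $b$ has size $\le\mu$. By the ccc it is contained in a ground model set of size $\mu$, so it is the value of a $\mathbb P$-name which is a candidate. Since $\operatorname{cf}(\theta)>\mu$, for all large $\alpha$ this is a $\mathbb P_\alpha$-name and $b\subseteq\Omega_\alpha\times\Omega_\alpha$.

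A clique of $\Gamma_\alpha$ is full there iff it is full in $\Gamma$, because $\Gamma_\alpha\preceq\Gamma$. So in the first case $b$ is admissible for $\Gamma_\alpha$. Now take a large $\alpha$ at which the name is listed in the appropriate coordinate. $\square_{2.7}$

## §3 No further automorphisms

**3.1 Definition.** Work in $V^{\mathbb P}$.

1) $F_k$ is the free group with basis $\omega^{k+1}$. The homomorphism $\pi_k:F_{k+1}\to F_k$ deletes the last entry of each basis element.

2) $F$ is the inverse limit: the group of all $f=\langle f_k:k<\omega\rangle$ with $f_k\in F_k$ and $\pi_k(f_{k+1})=f_k$.

3) $h\mapsto\hat h$ is the homomorphism from $H$ to $F$ with $\hat t_\beta=\langle\eta_\beta\restriction(k+1):k<\omega\rangle$.

4) For $i<\omega_1$, $L_{i,k}$ is the subgroup of $F_k$ generated by all basis elements except $s_i(k)$.

**3.2 Lemma.** *For $f\in F$ the following are equivalent:*

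- (a) *$f=\hat h$ for some $h\in H$;*
- (b) *for every $i<\omega_1$, we have $f_k\in L_{i,k}$ for almost all $k$.*

*Proof.* Condition (b) defines a subgroup, and by 2.6 it contains every $\hat t_\beta$. So (a) implies (b).

Suppose that $p^*$ forces that $\dot f\in F$ satisfies (b) but not (a). For each $i<\omega_1$, choose $p_i$ extending $p^*$, with $i\in J^{p_i}$, such that
$$p_i\Vdash\text{“}\dot f_k\in L_{i,k}\text{ for all }k\ge n^{p_i}\text{”}.$$

By the $\Delta$-system lemma and counting, there is an uncountable $S\subseteq\omega_1$ such that:

- ($\alpha$) the $p_i$, for $i\in S$, have the same height $n$;
- ($\beta$) their sets $J^{p_i},A^{p_i},D^{p_i}$ form $\Delta$-systems with roots $J^*,A^*,D^*$, and $S\cap J^*=\emptyset$;
- ($\gamma$) any two of them are isomorphic over the roots. That is, there are bijections between their index sets which fix the roots pointwise and preserve the promises and the attached sequences.

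Fix $j\in S$.

$(*)$ There are $q$ extending $p_j$, a level $m\in[n,n^q)$, and $\nu\in\omega^{m+1}$, such that $q$ forces that $\nu$ occurs in the reduced word $\dot f_m$, and $\nu\ne\eta^q_\beta\restriction(m+1)$ for all $\beta\in A^*$.

[Why? Work in a generic extension below $p_j$. For $m\ge n$, let $F^*_m$ be generated by the elements $\eta_\beta\restriction(m+1)$ with $\beta\in A^*$. By (i) these are distinct basis elements. So $\pi_m$ maps $F^*_{m+1}$ isomorphically onto $F^*_m$. If $f_m\in F^*_m$ for all $m\ge n$, then a single word represents all these $f_m$, and (a) holds. Hence some $f_m$ with $m\ge n$ involves another basis element $\nu$. Take $q$ of height $>m$ forcing this.]

Choose $i\in S$ such that the indices of $p_i$ outside the roots do not occur in $q$. Let $\iota$ be an isomorphism from $p_i$ to $p_j$ as in ($\gamma$). We build a common extension $r$ of $q$ and $p_i$ with $s^r_i(m)=\nu$.

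Let $r$ have height $n^q$, and let its finite sets be the unions of those of $q$ and $p_i$. For $k\in[n,n^q)$, in increasing order, we fill in the missing values in three steps.

*The points.* For $x\in D^{p_i}\setminus D^*$, put $\tau^r_x(k)=\tau^q_{\iota(x)}(k)$. This equation also holds on $D^*$. Since $q$ extends $p_j$, we obtain clause (ii) for $p_i$. We also obtain clause (iii) for the promises of $p_i$ with $\beta\in A^*$.

*The generators.* For $\beta\in A^{p_i}\setminus A^*$, by 2.5(2) and 2.2(a), infinitely many values of $\eta^r_\beta(k)$ satisfy (iii). Choose these values distinct from one another, and different from:

- the numbers $\eta^q_{\beta'}(k)$ for $\beta'\in A^*$;
- the last entries of $s^q_{i'}(k)$ for $i'\in J^*$;
- the number $\nu(m)$.

Now (i) and (iii) hold for $p_i$, and (iv) holds for the indices in $J^*$.

*The constraints.* For $i'\in J^{p_i}\setminus J^*$, choose $s^r_{i'}(k)$ different from all $\eta^r_\beta\restriction(k+1)$ with $\beta\in A^{p_i}$. For $i'=i$ and $k=m$, take $s^r_i(m)=\nu$. This is permitted by $(*)$ for $\beta\in A^*$, and by the preceding step for the other $\beta$.

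Thus $r$ extends $p_i$. It extends $q$ because their heights are equal, and $r\in\mathbb P$ by 2.5(1). As $r$ extends $p_i$, it forces $\dot f_m\in L_{i,m}$, which says that $\nu$ does not occur in $\dot f_m$. As $r$ extends $q$, it forces the opposite. This is a contradiction. $\square_{3.2}$

## §4 The two classes

**4.1 Context.** We work in $V^{\mathbb P}$. Let $F_k$ act on $Y$, the basis element $\nu$ acting as $\rho_{\nu(k)}$. By 2.6, for $h\in H$ and $x\in\Omega$,
$$\langle\hat h_k\,\tau_x(k):k<\omega\rangle=^*\tau_{hx}.$$
Also $\tau_x=^*\tau_y$ only if $x=y$.

**4.2 Definition.** For $X\subseteq\Omega$ we define a relational structure $M(X)$. Its universe is the disjoint union of the following sets, each named by a unary predicate:

- (a) $F_k$, for $k<\omega$;
- (b) $B_i$, for $i<\omega_1$: the set of sequences $a=\langle a_k:k<\omega\rangle$ in which $a_k$ is a left coset of $L_{i,k}$ in $F_k$, and $a_k=L_{i,k}$ for almost all $k$;
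- (c) $Q(X)=\{u\in Y^\omega:u=^*\tau_x\text{ for some }x\in X\}$, named by $Q$.

It has the following binary relations, where $g\in F_k$:

- (d) the graphs of the maps $\pi_k$, and of the maps $g\mapsto g\nu$ for $\nu\in\omega^{k+1}$;
- (e) $E(g,a)$, which holds iff $g\in a_k$;
- (f) for each $y\in Y$, the relation $R_y(g,u)$, which holds iff $gy=u(k)$.

The sets $F_k$, $B_i$ and $Q(\{x\})$ are countable and nonempty. So $M(X)$ has cardinality $|X|+\aleph_1$. The vocabulary has cardinality $\aleph_1$.

**4.3 Claim.** 1) *$H$ acts on $M(\Omega)$ by automorphisms, and $h$ maps $M(X)$ onto $M(hX)$.*

2) *Every embedding $e:M(X)\to M(\Omega)$ is the restriction of some $h\in H$. If $e$ is the identity on $M(\emptyset)$, then it is the inclusion.*

3) *$M(X)\cong M(X')$ iff $X'=hX$ for some $h\in H$.*

*Proof.* 1) With $f=\hat h$, let $h$ act by
$$g\mapsto f_kg\quad(g\in F_k),\qquad a\mapsto\langle f_ka_k:k<\omega\rangle,\qquad u\mapsto\langle f_ku(k):k<\omega\rangle.\tag{$\dagger$}$$
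This preserves each $B_i$ by 3.2. It maps $Q(X)$ onto $Q(hX)$ by 4.1. It clearly preserves the relations (d)–(f).

2) Let $f_k$ be the image under $e$ of the identity element of $F_k$. By the relations (d), we have $e(g)=f_kg$ on $F_k$, and $f=\langle f_k:k<\omega\rangle\in F$.

If $g\in a_k$, then $f_kg\in e(a)_k$. So $e(a)_k=f_ka_k$. From $R_{u(k)}(1_{F_k},u)$ we get $e(u)(k)=f_ku(k)$. So $e$ is given by $(\dagger)$, which proves the second assertion.

For each $i$, the image of $\langle L_{i,k}:k<\omega\rangle$ lies in $B_i$. Hence $f_k\in L_{i,k}$ for almost all $k$. By 3.2, $f=\hat h$ for some $h\in H$.

3) This follows from (1) and (2). $\square_{4.3}$

**4.4 Definition.** Let $\mathcal X$ be either the family $\mathcal X_\Gamma$ of all cliques of $\Gamma$, or the family $\mathcal X_C$ of all subsets of $C$.

1) $\mathfrak K^+[\mathcal X]$ is the class of structures isomorphic to $M(X)$ for some $X\in\mathcal X$.

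2) $\mathfrak K[\mathcal X]$ is the subclass in which $X$ is uncountable.

Both are ordered by the substructure relation.

In either case $\mathcal X$ is $H$-invariant, and is closed under subsets and unions of chains. By 4.3, the substructures of $M(X)$ lying in $\mathfrak K^+[\mathcal X]$, for $X\in\mathcal X$, are exactly the $M(X')$ with $X'\subseteq X$.

**4.5 Claim.** 1) *If $M(X)\subseteq N\in\mathfrak K^+[\mathcal X]$, there is a unique embedding $e_N:N\to M(\Omega)$ over $M(X)$. Its range is $M(X')$ for some $X'\in\mathcal X$ including $X$.*

2) *$\mathfrak K[\mathcal X]$ and $\mathfrak K^+[\mathcal X]$ are a.e.c. with Löwenheim–Skolem number $\aleph_1$.*

3) *$\mathfrak K^+[\mathcal X]$ has intersections. It differs from $\mathfrak K[\mathcal X]$ by countably many isomorphism types, all of cardinality $\aleph_1$.*

*Proof.* 1) Take an isomorphism $e:N\to M(X'')$ with $X''\in\mathcal X$. By 4.3(2), it agrees on $M(X)$ with some $h\in H$. Put $e_N=h^{-1}e$. Uniqueness follows from the second assertion of 4.3(2).

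2) Let $\langle N_j:j<\delta\rangle$ be an increasing chain in either class. We may assume $N_0=M(X_0)$. By uniqueness, the embeddings $e_{N_j}$ form an increasing chain. Let their ranges be $M(X_j)$. Their union is an isomorphism from $\bigcup_jN_j$ onto $M(\bigcup_jX_j)$. So $\bigcup_jN_j$ belongs to the class.

As the order is the substructure relation, the chain axioms and coherence follow. Invariance under isomorphism is clear. Any subset $A$ of $M(X)$ lies in $M(X')$ for some $X'\subseteq X$ with $|X'|\le|A|+\aleph_1$. We can take $X'$ uncountable if $X$ is.

3) We have $\bigcap_jM(X_j)=M(\bigcap_jX_j)$. By 2.7(2), a countable member of $\mathcal X$ is determined, up to the action of $H$, by its cardinality. $\square_{4.5}$

**4.6 Conclusion.** *$\mathfrak K[\mathcal X_\Gamma]$ is as required in Theorem 0.2, and $\mathfrak K[\mathcal X_C]$ is as required in Theorem 0.3.*

*Proof.* By 4.3(3), for $\lambda\ge\aleph_1$ the number $I(\lambda,\mathfrak K[\mathcal X])$ is the number of $H$-orbits of members of $\mathcal X$ of size $\lambda$. We count these using 2.7.

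Consider $\mathcal X_\Gamma$. There is no clique of size $>\mu$. Cliques of size $\lambda<\mu$ exist and are never full, so they form one orbit. The cliques of size $\mu$ form two orbits, the full ones and the others. Both kinds occur, since we can remove a point from a full clique. This proves 0.2.

Consider $\mathcal X_C$. The group $H$ induces every permutation of $C$. So there is one orbit in each size $\lambda<\mu$, and none in sizes above $\mu$. The orbits in size $\mu$ are classified by $|C\setminus X|$, which can be any cardinal $\le\mu$. For $\mu=\aleph_\alpha$ there are $|\alpha|+\aleph_0$ such cardinals.

Every model of $\mathfrak K[\mathcal X_C]$ embeds into $M(C)$. By 4.5(1), any two extensions of $M(X)$ embed into $M(C)$ over $M(X)$. This gives joint embedding and amalgamation. By the uniqueness in 4.5(1), the elements $\tau_x$ with $x\in C$ realize distinct types over $M(X)$. So the class is not stable in any $\lambda\in[\aleph_1,\mu)$. $\square_{4.6},\ \square_{0.2},\ \square_{0.3}$

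**4.7 Claim.** *For both choices of $\mathcal X$, the class $\mathfrak K[\mathcal X]$ is $\aleph_1$-tame and $PC_{\aleph_1}$.*

*Proof.* Let $M=M(X)\subseteq N$ and $a\in N$. By the uniqueness in 4.5(1), the element $e_N(a)$ depends only on $\operatorname{tp}(a,M,N)$. It also determines this type. Indeed, $e_N(a)$ lies either in $M$ or in $Q(\{x\})$ for a unique $x\notin X$, and the type can be computed in $M$ or in $M(X\cup\{x\})$ respectively. The map $e_N$ does not change if we replace $M$ by a submodel. So a type is determined by its restriction to any submodel.

For the second assertion, fix a two-element set $X_0\in\mathcal X$. By 2.7(2), all two-element members of $\mathcal X$ lie in one orbit. We claim that a structure $N$ belongs to $\mathfrak K[\mathcal X]$ iff:

- (a) $Q^N$ is uncountable; and
- (b) any two elements of $N$ lie in the range of an embedding $M(X_0)\to N$ whose range includes $N\setminus Q^N$.

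These conditions are clearly necessary. Conversely, use one such embedding to identify $N\setminus Q^N$ with $M(\emptyset)$. By 4.3(2), the range of every such embedding is isomorphic over $M(\emptyset)$ to $M(hX_0)$ for some $h$. These isomorphisms agree on overlaps, because an element of $Q(\Omega)$ is determined by its relations to $M(\emptyset)$. By (b), their union is an isomorphism from $N$ onto some $M(X)$, and all two-element subsets of $X$ lie in $\mathcal X$. So $X\in\mathcal X$, and $X$ is uncountable by (a).

Condition (a) is expressed using $\aleph_1$ new constants. For (b), add one binary function for each element of $M(X_0)$, giving the embedding assigned to a pair. Being an embedding is expressed by first order axioms, and the requirements on the range by omitting types. Pairs of models are handled by also relativizing this description to a unary predicate. $\square_{4.7}$

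**4.8 Remark.** Shelah's proof passes through amalgamation in $\lambda$ and then stability in $\lambda$ [Sh:576, §2, §5]. Theorem 0.3, with $\mu=\lambda^{++}$, shows that stability cannot be derived in ZFC from the hypotheses of $(*)_\lambda$, even when amalgamation and tameness are given.

## §5 Classes with intersections

This section is in ZFC.

**5.1 Hypothesis.** $\mathfrak K$ is an a.e.c. with $LS(\mathfrak K)\le\lambda$. It is categorical in $\lambda$ and $\lambda^+$, and has no model of cardinality $\lambda^{++}$.

The following claim is Shelah's argument from [Sh:88]. We include its proof for completeness.

**5.2 Claim.** *If $M<_{\mathfrak K}N$ are in $K_\lambda$, then some $c\in N\setminus M$ belongs to every $M'$ with $M<_{\mathfrak K}M'\le_{\mathfrak K}N$.*

*Proof.* A *triple* is $(M_0,M_1,a)$ with $M_0\le_{\mathfrak K}M_1$ in $K_\lambda$ and $a\in M_1\setminus M_0$. It is *maximal* if there is no triple $(M_0',M_1',a)$ with $M_0<_{\mathfrak K}M_0'$ and $M_1\le_{\mathfrak K}M_1'$. Triples exist, since $K_{\lambda^+}\ne\emptyset$.

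*Stage A: there is a maximal triple.* Otherwise, extend a triple properly $\lambda^+$ times, taking unions at limits. We obtain two models in $K_{\lambda^+}$, one a proper extension of the other. By categoricity, every member of $K_{\lambda^+}$ then has a proper extension in $K_{\lambda^+}$. A chain of length $\lambda^{++}$ now contradicts 5.1.

*Stage B.* Using categoricity in $\lambda$, build increasing continuous chains $\langle M^1_i:i<\lambda^+\rangle$ and $\langle M^2_i:i<\lambda^+\rangle$ in $K_\lambda$ such that:

- $(M^1_i,M^1_{i+1})\cong(M,N)$;
- $(M^2_i,M^2_{i+1},a_i)$ is a maximal triple, for some $a_i$.

By categoricity in $\lambda^+$, we may assume that the two chains have the same union. Choose $\delta$ with $M^1_\delta=M^2_\delta$, and $j>\delta$ with $M^1_{\delta+1}\le_{\mathfrak K}M^2_j$.

Suppose $M^1_\delta<_{\mathfrak K}M'\le_{\mathfrak K}M^1_{\delta+1}$. If $a_\delta\notin M'$, then $(M',M^2_j,a_\delta)$ contradicts maximality. So $a_\delta$ belongs to every such $M'$, including $M^1_{\delta+1}$. Its image in $N$ is the required $c$. $\square_{5.2}$

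**5.3 Claim.** *Assume also that $\mathfrak K$ has intersections. If $M\le_{\mathfrak K}N$ are in $K_\lambda$, then*
$$[M,N]=\{M':M\le_{\mathfrak K}M'\le_{\mathfrak K}N\}$$
*is well-ordered by inclusion.*

*Proof.* Let $\mathcal S\subseteq[M,N]$ be nonempty, and let $M^*=\bigcap\mathcal S$. Then $M^*\le_{\mathfrak K}N$ and $M^*\in K_\lambda$. If $M^*\notin\mathcal S$, every member of $\mathcal S$ is a proper extension of $M^*$. By 5.2, they all contain some one element outside $M^*$, which is absurd. So $\mathcal S$ has a least member. $\square_{5.3}$

*Proof of Theorem 0.4.* Suppose that the theorem fails, so that 5.3 applies. Fix $N\in K_\lambda$. By categoricity, every member of $K_\lambda$ has a proper extension in $K_\lambda$. Hence, for every limit $\delta<\lambda^+$, the model $N$ is the union of a strictly $\le_{\mathfrak K}$-increasing chain of length $\delta$ in $K_\lambda$.

*Case 1: $\lambda=\aleph_0$.* Taking $\delta=\omega$, we see that every finite subset of a member of $K_{\aleph_0}$ lies in a proper infinite $\le_{\mathfrak K}$-submodel. So we can choose
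$$N=N_0>_{\mathfrak K}N_1>_{\mathfrak K}\cdots$$
in $K_{\aleph_0}$, and distinct elements $a_n$, with $a_0,\dots,a_n\in N_{n+1}$. The intersection $M$ of the $N_n$ is infinite. So $[M,N]$ contains an infinite descending sequence, contrary to 5.3.

*Case 2: $\lambda>\aleph_0$.* Write
$$N=\bigcup_{n<\omega}N_n=\bigcup_{i<\omega_1}M_i,$$
with both chains strictly increasing in $K_\lambda$.

Some $N_n\cap M_i$ has cardinality $\lambda$. If $\operatorname{cf}(\lambda)>\omega$, this follows from $M_0=\bigcup_n(N_n\cap M_0)$. If $\operatorname{cf}(\lambda)=\omega$, consider the increasing sequence $\langle N_0\cap M_i:i<\omega_1\rangle$. If all its terms had size $<\lambda$, their sizes would be bounded below $\lambda$, and their union $N_0$ would have size $<\lambda$.

Fix such $n$ and $i$. By 5.3 applied to $[N_n\cap M_i,N]$, the models $N_m$ ($m\ge n$) and $M_j$ ($j\ge i$) are pairwise comparable. No $M_j$ includes all the $N_m$, since $M_j\ne N$. So each $M_j$ is contained in some $N_m$. A single $m$ works for uncountably many $j$, and then $N\subseteq N_m$. This is a contradiction. $\square_{0.4}$

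**5.4 Remark.** Applying 0.4 at $\lambda^+$ shows that, for classes with intersections, the three-cardinal theorem [Sh:576, 0.2] holds in ZFC. Categoricity in $\lambda$ is then not needed. By 4.5 and 4.6, for $\lambda\ge\aleph_2$ this theorem can fail as soon as a second model is allowed in $\lambda^{++}$.
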